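# Symmetry restoration at random fixed points and the anisotropic Random Bond $O(2)$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenched disorder coupled to any number of nearly marginal operators of a unitary CFT, and determine the global behavior of the one-loop flow of its covariance matrix. Unless there is a line of fixed points, weak nondegenerate disorder either runs away or flows to a single fixed point with the full symmetry of the pure theory. A number $\kappa$, built from the OPE coefficients, controls the outcome. For $\kappa<4$ the fixed point exists and attracts nondegenerate disorder of any strength. If all the operators are relevant, this condition is also necessary. We apply these results to charge-2 disorder in the $3d$ $O(2)$ model. The weakly coupled fixed point proposed for this model is not a zero of the complete one-loop beta-functions, because random temperature is generated. However, the bootstrap data give $\kappa<3.83$. A different $O(2)$-symmetric fixed point therefore exists at one loop, and it is a global attractor.

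## 1. Introduction

A critical point is often more symmetric than the material in which it occurs. The Renormalization Group (RG) explains this by the irrelevance of the interactions that break the symmetry. Quenched impurities put this mechanism to a severe test. They break the symmetry at each point of a sample, and their probability distribution need not respect it either. If they are relevant by the Harris criterion [1], we must ask whether the flow ends at a new fixed point, and how much symmetry that point has.

For disorder coupled to one operator of dimension slightly below $d/2$, the first question is answered by Conformal Perturbation Theory (CPT) [2–4]. A one-loop random fixed point exists when the OPE coefficient $C$ of the operator with itself obeys $C^2<4$ [4]. Random anisotropy [5] involves several operators, whose variances and cross-correlations all run. It has mostly been studied near four dimensions, one symmetry class at a time, where generic anisotropy leaves no stable accessible fixed point [6–8].

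Nocchi [9] instead expanded around the interacting $3d$ $O(2)$ CFT, with disorder coupled to the charge-2 scalar $t$. Keeping the three entries of its covariance, she found a weakly coupled fixed point at which $O(2)$ is restored.

In this work we treat the general problem, with an arbitrary unitary CFT, symmetry group, and number of operators. Michel's theorem [10] says that a stable one-loop fixed point is unique, and so symmetric, if there is one. It does not say that such a point exists, or that a given system reaches it. For disorder we can settle both matters, because the flow preserves the ordering of covariance matrices.

In Section 3 we prove that symmetry restoration is the only alternative to a runaway, barring lines of fixed points. We then derive the criterion $\kappa<4$, which is the multi-operator form of $C^2<4$. In Section 4 we include nearly marginal couplings of the pure theory. In Section 5 we return to the $O(2)$ model. There, five couplings omitted in [9] are closer to marginality than the three that were kept. They move the fixed point substantially, but it remains symmetric and stable.

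Our theorems are exact statements about the replica-symmetric one-loop flow. For a family of CFTs with a small parameter, the stable fixed point persists to all orders. For the isolated $3d$ $O(2)$ CFT, one loop is an uncontrolled approximation, as it is in [4, 9].

## 2. Replica Trick and the flow of the covariance

Let $\mathcal O_a$, $a=1,\dots,k$, be real unit-normalized scalar primaries with dimensions $\Delta_a=(d-\delta_a)/2$. The $\delta_a$ are small and can have either sign. We set $D=\mathrm{diag}(\delta_a)$. By unitarity the OPE coefficients $C_{abc}$ are real. They are totally symmetric, and we write $C_a$ for the matrix $(C_a)_{bc}=C_{abc}$.

We couple the $\mathcal O_a$ to Gaussian random sources with

$$\overline{h_a(x)h_b(y)}=\frac{g_{ab}}{S_{d-1}}\,\delta^d(x-y),\qquad S_{d-1}=\frac{2\pi^{d/2}}{\Gamma(d/2)} .$$

Matrix inequalities are meant in the sense of quadratic forms. A covariance obeys $g\ge0$, and we call it *nondegenerate* if $g>0$. Averaging $n$ replicas inserts $\exp(S_{d-1}^{-1}\int\mathcal V_g)$, with

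$$\mathcal V_g=\frac12\sum_{A\ne B}g_{ab}\,\mathcal O^A_a\mathcal O^B_b .$$

The terms with $A=B$ shift couplings of the pure theory. The strongly relevant ones are tuned to criticality, and the nearly marginal ones are postponed to Section 4.

The quadratic term in the one-loop flow is half the coefficient in the OPE of the perturbation with itself [11]. Two kinds of term in $\mathcal V_g\times\mathcal V_g$ contribute.

- The two pairs share one replica, whose operators fuse to the identity. There are four ways to place this replica and $n-2$ values for it, giving $2(n-2)\mathcal V_{g^2}$.
- The two pairs coincide, in either order, and each replica produces an $\mathcal O$. This gives $\mathcal V_{Q(g,g)}$, where

$$Q(X,Y)_{ab}=\mathrm{tr}\,(C_aXC_bY).$$

At $n=0$, with a dot denoting the derivative along $\ell=-\log\mu$, we obtain

$$\dot g=f(g)\equiv\tfrac12\{D,g\}+b(g),\qquad b(g)=-2g^2+\tfrac12Q(g,g). \tag{1}$$

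For $k=1$ this is the beta-function of [4]. Similarly, $\mathcal V_g\times\sum_A\mathcal O^A_a$ contains $(n-1)g_{ab}\sum_A\mathcal O_b^A$. The infrared dimensions of the $\mathcal O_a$ at a fixed point are therefore the eigenvalues of

$$\Delta^{\rm IR}=\tfrac d2+g-\tfrac12D. \tag{2}$$

We use the inner product $\langle X,Y\rangle=\mathrm{tr}\,XY$ on symmetric matrices, and the symmetric trilinear form

$$T(X,Y,Z)=\langle X,Q(Y,Z)\rangle=C_{abc}C_{a'b'c'}X_{aa'}Y_{bb'}Z_{cc'} .$$

As usual at one loop, the flow is a gradient. We have $f=\nabla W$ with

$$W(g)=\tfrac12\mathrm{tr}\,Dg^2-\tfrac23\mathrm{tr}\,g^3+\tfrac16T(g,g,g), \tag{3}$$

so $W$ increases toward the infrared. The linearization of $f$ is the self-adjoint map

$$H_gX=\{\tfrac12D-2g,X\}+Q(g,X). \tag{4}$$

A fixed point is *semistable* if $H_g$ has no positive eigenvalue, and *stable* if all its eigenvalues are negative.

The symmetry group $G$ of the pure CFT acts by $g\mapsto RgR^T$, where $R$ is orthogonal and preserves $D$ and $C$. This action commutes with the flow. We assume no symmetry of the initial covariance. Nothing below requires $D$ to be diagonal.

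## 3. Multicomponent Random Bond Models

### Comparison of two disorders

If $X,Y\ge0$, then $Q(X,Y)\ge0$. Indeed, with $C_\xi=\xi_aC_a$,

$$\xi^TQ(X,Y)\xi=\big\|X^{1/2}C_\xi Y^{1/2}\big\|^2, \tag{5}$$

where the norm is the Hilbert–Schmidt norm.

Take a solution with $g(0)\ge0$, and let $U(\ell,\ell')$ be the propagator of $\dot U=(\tfrac12D-g)U$. Equation (1) becomes

$$g(\ell)=U(\ell,0)\,g(0)\,U(\ell,0)^T+\frac12\int_0^\ell d\ell'\;U(\ell,\ell')\,Q\big(g(\ell'),g(\ell')\big)\,U(\ell,\ell')^T .$$

Regard $U$ as known and solve this by iteration, on successive short intervals. By (5), each iterate is at least as large as the first term. Hence both $g\ge0$ and $g>0$ are preserved.

Since $f$ is quadratic, the difference $X=g'-g$ of two such solutions obeys exactly

$$\dot X=H_{(g+g')/2}\,X .$$

By (4), the right side is again an anticommutator plus a map preserving positivity. The same iteration gives

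$$0\le g(0)\le g'(0)\quad\Longrightarrow\quad0\le g(\ell)\le g'(\ell), \tag{6}$$

for as long as $g'$ exists. It also shows that $e^{\ell H_g}$ preserves positivity for any fixed $g\ge0$. The flow is thus a monotone dynamical system, and we can use the sandwich arguments familiar from that subject [12].

### Restoration of the symmetry

We first recall Michel's argument [10]. If $g_0$ and $g_1=g_0+X$ are fixed points, then

$$f(g_0+\tau X)=\tau(\tau-1)\,b(X). \tag{7}$$

Differentiating gives $H_{g_1}X=b(X)=-H_{g_0}X$. If both points are semistable, this forces $\langle X,H_{g_1}X\rangle=0$, hence $H_{g_1}X=0$ and $b(X)=0$. The whole line is then fixed. We assume for now that $f$ has no straight line of zeros, so there is at most one semistable fixed point.

Suppose that some $\bar g>0$ has a bounded trajectory. By (6), so does every point of the open set $\mathcal U=\{0<g<\bar g\}$. By Łojasiewicz's theorem [13], every bounded trajectory of the gradient flow of a real-analytic function converges to a fixed point.

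Next we show that the limit is semistable for almost all initial data, by a standard argument [14]. Consider a fixed point at which $H$ has a positive eigenvalue. By the center-stable manifold theorem, it has a neighborhood in which all points whose forward trajectories stay inside lie on a $C^1$ submanifold of positive codimension. Countably many of these neighborhoods cover all such fixed points. A trajectory converging to such a point must lie, at some integer time, on one of the countably many submanifolds. Flow maps are local diffeomorphisms, so these initial data have measure zero.

It follows that a semistable fixed point $g_*\ge0$ exists and attracts almost all of $\mathcal U$. Comparison now removes the exceptional set. For any $g\in\mathcal U$, the sets $\{0<g_-<g\}$ and $\{g<g_+<\bar g\}$ are open and nonempty. Choose in each a point attracted to $g_*$. Then $g_-(\ell)\le g(\ell)\le g_+(\ell)$, so $g(\ell)\to g_*$. Since $G$ maps semistable fixed points to semistable fixed points, $g_*$ is $G$-invariant.

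We can also bound the dimensions (2). Let $g\ge0$ be any fixed point and let $g\xi=0$. The equation $\xi^Tf(g)\xi=0$ and (5) give

$$g^{1/2}C_\xi\, g^{1/2}=0,\qquad Q(g,g)\,\xi=0 .$$

Then $f(g)\xi=0$ gives $gD\xi=0$. In words, *the range of a fixed point is closed under the OPE and invariant under $D$.* In particular, $\Gamma=g_*-\tfrac12D$ preserves both the range and the kernel of $g_*$. Let $\xi$ be a unit eigenvector of $\Gamma$ in one of them, with eigenvalue $\gamma$.

- In the range, the fixed point equation $\{\Gamma,g_*\}=\frac12Q(g_*,g_*)$ gives $2\gamma\,\xi^Tg_*\xi\ge0$.
- In the kernel, semistability applied to $Y=\xi\xi^T$ gives $-2\gamma+T(Y,g_*,Y)\le0$.

In both cases $\gamma\ge0$. We have proved the following.

**Theorem 1.** *Assume that (1) has no straight line of fixed points. Then either every nondegenerate disorder has an unbounded trajectory, or there is a unique semistable fixed point $g_*\ge0$ with these properties:*

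1. *If $\bar g$ has a bounded trajectory, every $g$ with $0<g<\bar g$ flows to $g_*$. In particular, all sufficiently weak nondegenerate disorder does.*
2. *It is invariant under $G$.*
3. *It satisfies $\Delta^{\rm IR}\ge d/2$.*

The last property is the bound of Chayes, Chayes, Fisher and Spencer [15], recovered here for charged operators as well as singlets.

The assumption on lines cannot be dropped. Take $k=2$, $D=0$, and $C_{111}=C_{222}=2$ as the only nonzero coefficients. Every diagonal $g$ is then fixed, and the exchange symmetry is not restored.

### Existence of the fixed point

To decide between the two alternatives, define

$$\kappa=\max_{g\ge0,\ g\ne0}\frac{T(g,g,g)}{\mathrm{tr}\,g^3},\qquad M_{ab}=C_{acd}C_{bcd}. \tag{8}$$

In an eigenbasis of $g$, with eigenvalues $g_a$, we have $T(g,g,g)=\sum C_{abc}^2\,g_ag_bg_c$. The inequality $3g_ag_bg_c\le g_a^3+g_b^3+g_c^3$ and the trial matrix $g=\mathbb 1$ give

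$$\frac{\mathrm{tr}\,M}{k}\le\kappa\le\lambda_{\max}(M). \tag{9}$$

For one irreducible multiplet, $M\propto\mathbb 1$ and the two bounds coincide.

**The case $\kappa<4$.** A line of fixed points with direction $X$ would require $b(X)=0$. Pair this equation with $|X|=\sqrt{X^2}$ and use an eigenbasis of $X$:

$$4\,\mathrm{tr}|X|^3=T(|X|,X,X)\le T(|X|,|X|,|X|)\le\kappa\,\mathrm{tr}|X|^3 .$$

So $X=0$, and there are no lines. Moreover,

$$\langle X,b(X)\rangle\le-\tfrac12(4-\kappa)\,\mathrm{tr}X^3\qquad(X\ge0). \tag{10}$$

Hence $\frac12\frac{d}{d\ell}\mathrm{tr}\,g^2=\mathrm{tr}\,Dg^2+\langle g,b(g)\rangle$ is negative for large $g\ge0$. All physical trajectories are bounded, and by Theorem 1, $g_*$ attracts every $g>0$.

Since $W$ increases along the flow, $g_*$ maximizes $W$ over $g>0$, and by continuity over $g\ge0$. Any maximizer $g'$ is a fixed point. Comparing it with the trajectory of $g'+\mathbb 1$ gives $X=g_*-g'\ge0$. Integrating (7), we find

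$$0=W(g_*)-W(g')=-\tfrac16\langle X,b(X)\rangle ,$$

so $X=0$ by (10). The maximizer is unique.

Now suppose that $g_*>0$ and that $H_{g_*}$ has a kernel. The maps $e^{\ell H_{g_*}}$ preserve positivity and converge to the projector onto this kernel. Positive matrices span all symmetric matrices, so the kernel contains some nonzero $Y\ge0$. For small $\tau>0$ we have $g_*-\tau Y>0$, and

$$W(g_*-\tau Y)-W(g_*)=-\tfrac13\tau^3\langle Y,b(Y)\rangle>0 .$$

This contradicts maximality. Thus $g_*$ is stable whenever it is nondegenerate. For $D>0$ it always is, since $g_*\ge D/2$.

**The case $\kappa\ge4$, $D>0$.** The inverse $u=g^{-1}$ of a nondegenerate solution obeys

$$\dot u=-\tfrac12\{D,u\}+2\cdot\mathbb 1-\tfrac12\,uQ(g,g)u .$$

Therefore $\frac{d}{d\ell}\mathrm{tr}\,u\le2k-\delta_{\min}\mathrm{tr}\,u$, and $u$ stays bounded. A bounded trajectory would thus converge to a critical point of $W$ with $g>0$.

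We exclude such a point with Ando's extension of Lieb's concavity theorem [16]. It states that $(A_1,\dots,A_r)\mapsto A_1^{p_1}\otimes\dots\otimes A_r^{p_r}$ is jointly operator concave on positive definite matrices when $p_i\ge0$ and $\sum p_i\le1$. In the variable $\rho=g^3$,

$$W=\tfrac12\mathrm{tr}\,D\rho^{2/3}-\tfrac23\mathrm{tr}\,\rho+\tfrac16\,C^T\big(\rho^{1/3}\otimes\rho^{1/3}\otimes\rho^{1/3}\big)C,$$

where $C$ is viewed as a vector in $(\mathbb R^k)^{\otimes3}$. All three terms are concave. A critical point with $g>0$ would therefore maximize $W$ over $g\ge0$. But if $\hat g$ attains the maximum in (8), then $W(\tau\hat g)\ge\frac12\tau^2\,\mathrm{tr}\,D\hat g^2\to\infty$. This is a contradiction, and we arrive at the criterion.

**Theorem 2.** *If $\kappa<4$, then for every $D$ one $G$-invariant fixed point $g_*(D)$ attracts all nondegenerate disorder. It is the unique maximizer of $W$ on $g\ge0$, and it is stable if $g_*>0$. If $\kappa\ge4$ and $D>0$, every nondegenerate disorder has an unbounded trajectory.*

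### Higher orders

Consider a family of $G$-symmetric CFTs with $D=\epsilon D_0+O(\epsilon^2)$ and $C=C_0+O(\epsilon)$, and with no other nearly marginal couplings. Suppose that $\kappa(C_0)<4$ and $g_*(D_0)>0$.

In terms of $g/\epsilon$ and $\epsilon\ell$, the flow at any fixed loop order is (1) plus a $G$-covariant polynomial correction of order $\epsilon$. The linearization at $g_*$ is invertible. The implicit function theorem then gives a unique nearby fixed point, which is stable by continuity and $G$-invariant by uniqueness.

Any compact set of nondegenerate values of $g/\epsilon$ enters a small trapping ball around $g_*$ in a bounded rescaled time. For small $\epsilon$ it therefore flows to the corrected fixed point. In such a family the symmetry is restored to all orders.

## 4. Mixing with the couplings of the pure theory

Let the pure CFT also contain unit-normalized scalars $\Phi_I$ of dimension $d+\omega_I$, with $\omega_I$ small. Define $(E_I)_{ab}=C_{abI}$, and add $\lambda_I\sum_A\Phi^A_I$ to $\mathcal V_g$. There are two new OPE terms involving the disorder:

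$$\mathcal V_g\times\sum_A\Phi_I^A\supset\mathcal V_{\{E_I,g\}},\qquad\mathcal V_g\times\mathcal V_g\supset(n-1)\,\mathrm{tr}(E_Ig^2)\sum_A\Phi^A_I .$$

In the second, the two pairs of replicas coincide, one replica fusing to the identity and the other to $\Phi_I$. At $n=0$ the flow is

$$\dot g=\tfrac12\{D(\lambda),g\}+b(g),\qquad\dot\lambda_I=-\partial_IP-\tfrac12\mathrm{tr}(E_Ig^2), \tag{11}$$

where

$$D(\lambda)=D+2\lambda_IE_I,\qquad P=\tfrac12\sum_I\omega_I\lambda_I^2-\tfrac16C_{IJK}\lambda_I\lambda_J\lambda_K .$$

Because $n-1$ has become negative, $g$ climbs the function $W+2P$ while $\lambda$ descends it. Neither Michel's argument nor (6) applies directly. Theorem 2 supplies a substitute.

Assume $\kappa<4$, and let $g=g_*(D)$ and $g'=g_*(D')$. Adding the inequalities $W_D(g)\ge W_D(g')$ and $W_{D'}(g')\ge W_{D'}(g)$ gives

$$\langle D-D',\,g^2-g'^2\rangle\ge0,\qquad\text{with equality only if }g=g'. \tag{12}$$

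Let $\Omega$ be the set where the Hessian $P''$ is positive definite. It is $G$-invariant, and it is convex because $P''$ is affine in $\lambda$. It contains $\lambda=0$ when all the $\Phi_I$ are irrelevant.

**Uniqueness.** A fixed point of (11) with $g>0$ has $g=g_*(D(\lambda))$. For two such points, (11) and (12) give

$$0\le-4\,(\lambda-\lambda')\cdot\big(\nabla P(\lambda)-\nabla P(\lambda')\big).$$

If $\lambda,\lambda'\in\Omega$, strict convexity forces $\lambda=\lambda'$, and so $g=g'$.

**Stability.** Linearize around such a point, with deviations $X$ of $g$ and $\eta$ of $\lambda$:

$$\dot X=H_gX+\eta_I\{E_I,g\},\qquad\dot\eta_I=-(P''\eta)_I-\tfrac12\langle\{E_I,g\},X\rangle .$$

The mixed terms cancel in

$$\frac{d}{d\ell}\Big(\tfrac12\mathrm{tr}X^2+|\eta|^2\Big)=\langle X,H_gX\rangle-2\eta^TP''\eta .$$

The right side is negative definite by Theorem 2. All eigenvalues thus have negative real part, however large the $E_I$ are.

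**Existence.** Define

$$F(\lambda)=P(\lambda)+\tfrac12\max_{g\ge0}W_{D(\lambda)}(g). \tag{13}$$

The second term is nonnegative. It is convex, being a maximum of affine functions of $\lambda$. The maximizer is unique and locally bounded, so by the envelope theorem $F$ is differentiable, with $\partial_IF=\partial_IP+\frac12\mathrm{tr}(E_Ig_*^2)$. Every critical point of $F$ therefore gives a fixed point of (11). If $C_{IJK}=0$ and all $\omega_I>0$, then $F$ is strictly convex and grows at infinity. It has exactly one critical point $\lambda_*$.

**Convergence.** Keep these last assumptions, and suppose $g_*\equiv g_*(D(\lambda_*))>0$. For $g>0$, let $\mathcal D(g)$ be the unique symmetric solution of $\frac12\{\mathcal D,g\}=-b(g)$. Then

$$g=g_*(\mathcal D(g)),\qquad\dot g=\tfrac12\{Z,g\},\qquad Z=D(\lambda)-\mathcal D(g).$$

This resembles a Lotka–Volterra system, which suggests a matrix version of Volterra's Lyapunov function [17]:

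$$V=\tfrac12\mathrm{tr}\,g^2-\mathrm{tr}(g_*^2\log g)+2|\lambda-\lambda_*|^2 .$$

Along a trajectory on which $g$ commutes with $g_*$, the first two terms have derivative $\langle Z,g^2-g_*^2\rangle$. Now use $\mathcal D(g_*)=D(\lambda_*)$ and the second equation in (11). The terms containing $E_I$ cancel, leaving

$$\dot V=-\langle\mathcal D(g)-\mathcal D(g_*),\,g^2-g_*^2\rangle-4\sum_I\omega_I(\lambda_I-\lambda_{*I})^2 .$$

By (12), this is negative except at the fixed point. The sublevel sets of $V$ are compact subsets of $\{g>0\}$, so the trajectory converges to that point. We collect these results.

**Theorem 3.** *Let $\kappa<4$ and let the $E_I$ be arbitrary. The flow (11) has at most one fixed point with $g>0$ and $\lambda\in\Omega$. Such a point is $G$-invariant and linearly stable. If $C_{IJK}=0$ and all $\omega_I>0$, the minimum of (13) gives a $G$-invariant fixed point $(g_*,\lambda_*)$. When $g_*>0$, it attracts every nondegenerate trajectory along which $g$ commutes with $g_*$.*

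## 5. Anisotropic Random Bond $O(2)$ Model

### The nearly marginal operators

In three dimensions, the singlet $s$ and the charge-2 doublet $t_i$ have the bootstrap data [18]

$$\Delta_s=1.51136(22),\qquad\Delta_t=1.23629(11),$$

$$C_{sss}\equiv p=0.830914(32),\qquad C_{st_it_j}=q\,\delta_{ij},\quad q=1.25213(14).$$

The errors on $p$ and $q$ are non-rigorous estimates. The coefficients $C_{sst}$ and $C_{ttt}$ vanish by charge conservation. We have $\delta_t=0.5274$ and $\delta_s=-0.0227$. The next scalars of even charge are the charge-4 doublet $t_4$, then $t'$ and $s'$, with dimensions $3.115$, $3.650$ and $3.794$ [19].

The disorder preserves $\phi\to-\phi$ in each replica separately. Apart from the uniform $s$ and $t$ couplings, which are tuned, the allowed perturbations with $|\Delta-3|\le\delta_t$ are:

| Operator | Dimension | Couplings |
|---|---|---|
| $\sum_{A\ne B}t^A_it^B_j$ | 2.473 | 3 |
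| $\sum_{A\ne B}s^At^B_i$ | 2.748 | 2 |
| $\sum_{A\ne B}s^As^B$ | 3.023 | 1 |
| $\sum_At^A_4$ | 3.115 | 2 |

The $3d$ analysis of anisotropic disorder in [9] keeps only the first row. We keep all four, starting with the first three.

### The disorder couplings

Write

$$g=\begin{pmatrix}y&v^T\\ v&\sigma\end{pmatrix},$$

where $y$ is the variance of the random temperature and $\sigma$ is the $2\times2$ covariance of the anisotropy. Equation (1) reads

$$\begin{aligned}
\dot y&=\delta_sy-(2-\tfrac12p^2)y^2-(2-pq)|v|^2+\tfrac12q^2\,\mathrm{tr}\,\sigma^2,\\
\dot v&=\big[\tfrac12(\delta_s+\delta_t)-(2-pq)y-(2-q^2)\sigma\big]v,\\
\dot\sigma&=(\delta_t+q^2y)\sigma-2\sigma^2-(2-q^2)vv^T .
\end{aligned}\tag{14}$$

Up to normalization, the beta-functions of [9] are the last line with $y=v=0$. Their symmetric zero is $\sigma=x\mathbb 1$ with $x=\delta_t/2=0.264$. At this point the first line gives

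$$\dot y=q^2x^2=0.109 .$$

This is comparable to the terms that were kept, $\delta_tx=2x^2=0.139$. Random anisotropy thus generates random temperature. The latter is far too weakly irrelevant to be dropped, and it feeds back into the anisotropy. It is no longer evident that the flow stops.

Theorem 2 shows that it does. Here $M=\mathrm{diag}(p^2+2q^2,\,2q^2,\,2q^2)$, so by (9),

$$\kappa\le C_{sss}^2+2C_{tts}^2=3.826(1)<4 . \tag{15}$$

Every nondegenerate covariance therefore flows to one $O(2)$-invariant point, $g_*=\mathrm{diag}(y_*,x_*,x_*)$. The same holds for pure anisotropy, with $\sigma>0$ and $y=v=0$, since $y$ becomes positive at once.

Theorem 1 gives $x_*\ge\delta_t/2>0$. Hence (14) gives $x_*=\frac12(\delta_t+q^2y_*)$ and

$$\Big(2-\frac{p^2}2-\frac{q^6}4\Big)y_*^2-\Big(\delta_s+\frac{q^4\delta_t}2\Big)y_*-\frac{q^2\delta_t^2}4=0 . \tag{16}$$

Numerically this is $0.6913\,y_*^2-0.6255\,y_*-0.1090=0$, so

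$$x_*\simeq1.09,\qquad y_*\simeq1.05 . \tag{17}$$

The linearized flow splits by charge. The charge-4 part of $\sigma$ has eigenvalue $-2x_*\simeq-2.18$. The charge-2 coupling $v$ has eigenvalue $-1.23$, from the bracket in (14). The singlets $(x,y)$ have the matrix

$$\begin{pmatrix}-2x_*&q^2x_*\\2q^2x_*&\delta_s-(4-p^2)y_*\end{pmatrix},$$

with eigenvalues $-0.34$ and $-5.35$. The anisotropy of the distribution thus decays faster than the leading symmetric correction to scaling.

We can also list all fixed points with $g\ge0$. The range must be closed under the OPE and invariant under $D$. It is therefore zero, the span of $s$, the span of $s$ and one direction $t_\theta$ in the doublet, or the whole space. Restriction to a subspace cannot increase $\kappa$, so each range carries at most one fixed point. The span of $s$ carries none, because $\delta_s<0$ and $p^2<4$.

Besides the pure CFT and (17), there remains only a circle of uniaxial fixed points. At these, $\sigma$ has eigenvalues $(0.56,0)$ and $y=0.38$. They are unstable to the missing component of the anisotropy, with eigenvalue $\delta_t+q^2y\simeq1.12$.

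### The charge-4 operator

The charge-4 part of $\sigma$ mixes with $\sum_At_4^A$, so the question of symmetry restoration involves this operator too. Three charge-4 operators have no neutral product. Hence $C_{IJK}=0$ exactly, while $\omega_4=0.115>0$. The matrices $E_I$ are traceless and act only on the doublet, so (17) with $\lambda=0$ remains a fixed point.

By Theorem 3, *for every value of $C_{ttt_4}$, the point (17) is the only nondegenerate fixed point of the eight-coupling flow, and it is stable.*

Now suppose that the distribution is invariant under rotations of $\phi$ by $\pi/2$. These reverse $t$ and fix $s$ and $t_4$. This includes all the centered Gaussian anisotropies considered in [9]. The symmetry forbids a uniform $t$ coupling, so only the temperature has to be tuned. It also keeps $v=0$, so $g$ commutes with $g_*$. Theorem 3 then gives convergence to (17) for every $\sigma>0$, every $y\ge0$, and every initial charge-4 coupling.

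### Further irrelevant operators

These conclusions survive the addition of $t'$ and $s'$, without knowledge of their OPE coefficients. If the cubic terms of $P$ are neglected, Theorem 3 gives a symmetric fixed point directly.

The cubic terms can also be kept, provided that $C_{\Phi\Phi s'}\ge0$ for $\Phi=s,t,t_4,t',s'$, as in the free theory. To see this, restrict (13) to the half-line $\lambda_{s'}\le0$, with the charged couplings set to zero. This half-line lies in $\Omega$. Along it $F$ grows at infinity, and $F'(0)\ge0$. The minimum is therefore stationary in $\lambda_{s'}$, and by symmetry in all other directions.

In both cases $\lambda\cdot\nabla P\ge0$, with equality only at $\lambda=0$. If $g_*$ vanished, (11) would give $\lambda=0$, contradicting (17). Pairing the first equation in (11) with $g_*$ and using the second, we then find

$$\delta_sy_*^2+2\delta_tx_*^2=4\lambda\cdot\nabla P-\langle g_*,b(g_*)\rangle>0 .$$

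Since $\delta_s<0$, this forces $x_*>0$, and closure under the OPE forces $y_*>0$. The fixed point is nondegenerate, and hence stable by Theorem 3. With the signs above, $s'$ lowers both $\delta_s$ and $\delta_t$ in (16), which moves the fixed point to weaker coupling.

## 6. Discussion and outlook

We have shown that symmetry restoration is a general property of one-loop flows driven by quenched disorder. It follows from the gradient structure and from the preservation of the order of covariances. When the disorder is relevant, the existence of the fixed point is decided by the single inequality $\kappa<4$ on the OPE coefficients of the pure theory.

The $3d$ $O(2)$ model satisfies this inequality because interactions reduce its OPE coefficients. The free values $p=q=2$ would give $\kappa\ge28/3$ by (9). There is thus no conflict with the runaway flows found near four dimensions [6–8].

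We have not shown that the $3d$ fixed point exists beyond one loop. The anisotropy coupling in (17) is four times that of [9], and the margin in (15) is small. Equation (2) would give $\Delta_s^{\rm IR}\simeq2.6$ and $\Delta_t^{\rm IR}\simeq2.3$, shifts too large to be trusted. What holds in every truncation we considered is the existence, symmetry and stability of the fixed point. Its position is sensitive to $s'$, so values of $C_{sss'}$ and $C_{tts'}$ would be the most useful next input. A two-loop computation along the lines of [4] could then be compared with simulations of the random-anisotropy XY model, which report a critical point at finite temperature [20].

One question about the one-loop flow remains open. Theorem 3 gives global convergence only for trajectories commuting with $g_*$. We do not know whether (11) can have limit cycles outside this class when $\kappa<4$.
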